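# Identifying non-universal gaugino and scalar masses when the hidden sector and the desert are unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which first-family sfermion spectra can arise from non-universal gaugino masses, squark-slepton splitting and $SO(10)$ $D$-terms when the running below the unification scale is unknown. We allow any complete $SU(5)$ multiplets at any thresholds, any mediation scale, free Higgs soft masses, and hidden-sector running with an arbitrary anomalous dimension. The linear sum rule known to survive in this setting is blind to these schemes. We show that the three gauge contributions to the scalar masses are nevertheless confined to an explicit convex cone, and that no further constraint exists. For universal scalars, the cone separates the **24** of $SU(5)$ from the singlet using sfermion masses alone. It also gives optimal bounds on the $D$-term and the squark-slepton splitting, even when both are present. All results are analytic and hold at one loop in the visible couplings.

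**Keywords:** Supersymmetry, grand unification, non-universal soft masses

**Introduction:** If superpartners are found, a first question will be whether their masses unify as in minimal supergravity (mSUGRA). Bhattacharya [1], reporting work with Datta and Mukhopadhyaya [2], approached it through simulated ratios of LHC event rates. Several non-universal schemes stood out at the points studied. The **24** of $SU(5)$, a pattern called **54**(ii) and the universal case remained hard to tell apart, as did $D$-terms for heavy gluinos. Later studies used optimized signatures and mass orderings [3].

Once masses are measured, sum rules [4] and renormalization group invariants [5] identify the schemes, provided the running is that of the minimal supersymmetric standard model (MSSM). Intermediate matter distorts this reconstruction [6]. So does an interacting hidden sector, as Cohen, Roy and Schmaltz showed [7]. They found one surviving test of unification in the first family,
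$$J\equiv m_Q^2-2m_u^2+m_d^2-m_L^2+m_e^2=0 .\tag{1}$$
Kawamura, Kinami and Miura [8] extended the list of linear sum rules, treating the three gauge contributions as free parameters. Campbell, Ellis and Maybury [9] instead fitted two-parameter models of the hidden sector. Equation (1) responds only to the hypercharge $D$-term. It cannot see gaugino non-universality, or a splitting between squarks and sleptons or between $\bar{\bf 5}$ and **10**.

Here we show that the three contributions are not free. For the hidden sectors parametrized in [9], with an arbitrary anomalous dimension, and for a class with operator mixing, we find the complete set of constraints on them. These constraints are nonlinear, and they do see the schemes of [1]. The mathematical tools are classical ones from moment theory [10].

**Non-universal gaugino masses:** Let $Q_0$ be the superpartner scale, $t=\ln(Q/Q_0)$, and let the gauge couplings unify at $t=T$. We allow extra complete $SU(5)$ multiplets without Yukawa couplings to the MSSM fields. Their total index $n(t)\ge0$ is any non-decreasing step function for which the couplings stay finite. With $x_a=1/\alpha_a$,
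$$\frac{dx_a}{dt}=-\frac{b_a+n(t)}{2\pi},\qquad b_a=\left(\tfrac{33}{5},1,-3\right).$$
The differences $x_a-x_b$ do not involve $n$, so
$$\frac{x_1}{x_2}=1+7v,\qquad \frac{x_3}{x_2}=1-5v,\qquad v(t)=\frac{2(T-t)}{5\pi x_2(t)} .\tag{2}$$
If $\bar n(t)$ is the average of $n$ over $[t,T]$, then
$$\frac1v=\frac{5\pi x_2(T)}{2(T-t)}+\frac54\,(1+\bar n).$$
The first term increases strictly with $t$ and the second does not decrease. Hence $v$ falls strictly from $v_0=v(0)<1/5$ to $0$.

The value $v_0$ is fixed by the measured couplings. Near 1 TeV they satisfy $x_1:x_2:x_3\simeq15:8:3$, so we use $v_0=1/8$ in numerical statements. Extra matter changes the speed along the path (2), but not the path or its ends.

The gaugino masses are
$$M_a(t)=r_a\,\alpha_a(t)\,z(t),\qquad \rho_a\equiv|r_a/r_2|^2 .$$
The constants $r_a\neq0$ are set by the representation of the $F$-term [11]. The common factor $z$ is any piecewise continuous function with $z(0)\ne0$. Table 1 lists the patterns of [1]. Martin [12] has shown that the **54** of $SO(10)$ actually gives the same ratios as the **24**. We keep the last two rows only as test patterns for comparison with [1].

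*Table 1: Gaugino patterns. The last two columns are derived below. The ranges are rounded outwards.*

| Representation | $M_3:M_2:M_1$ at $t=T$ | $(\rho_1,\rho_3)$ | Range of $K_1/K_2$ | Width of $\delta$ window in units of $\lvert W\rvert$ |
|---|---|---|---|---|
| **1** | 1 : 1 : 1 | (1, 1) | 0.151 – 1 | 0.089 |
| **24** | 2 : −3 : −1 | (1/9, 4/9) | 0.016 – 0.112 | 0.0066 |
| **75** | 1 : 3 : −5 | (25/9, 1/9) | 0.421 – 2.78 | 2.47 |
| **200** | 1 : 2 : 10 | (25, 1/4) | 3.79 – 25 | 0.73 |
| **54**(i) | 1 : −7/3 : 1 | (9/49, 9/49) | 0.027 – 0.184 | 0.011 |
| **54**(ii) | 1 : −3/2 : −1 | (4/9, 4/9) | 0.067 – 0.445 | 0.030 |

**Non-universal scalar masses:** We allow the three schemes of [1] to act together:

(i) separate squark and slepton masses $m_{0\tilde q}$ and $m_{0\tilde l}$;

(ii) a third-family mass $m_0^{(3)}$ different from $m_0^{(1,2)}$;

(iii) $SO(10)$ $D$-terms [13], with $m_{10}^2=m_0^2(1+D/2)$ for $Q,u,e$ and $m_{\bar5}^2=m_0^2(1-3D/2)$ for $d,L$.

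Neglecting its Yukawa couplings, the first family obeys [7,9]
$$\frac{dm_i^2}{dt}=\gamma(t)\,m_i^2-\frac2\pi\sum_aC_a(i)\,\alpha_a|M_a|^2+Y_i\,\sigma(t).\tag{3}$$
Here $\gamma$ is the hidden-sector anomalous dimension and $\sigma\propto\alpha_1\,{\rm Tr}(Ym^2)$. For $i=Q,u,d,L,e$ the hypercharges are $Y_i=\frac16,-\frac23,\frac13,-\frac12,1$. The Casimirs are $C_1=\frac35Y_i^2$, $C_2=\frac34$ for doublets and $C_3=\frac43$ for squarks.

With $N(t)=\exp(-\int_0^t\gamma)$, the masses at $Q_0$ are
$$m_i^2=m_*^2+\delta\,\chi_i^{\bar5}+\Delta\,\chi_i^{\tilde q}+Y_i\,s+\sum_aC_a(i)K_a ,\tag{4}$$
$$K_a=|r_a|^2\int_0^T w(t)\,\alpha_a^3(t)\,dt,\qquad w=\frac2\pi N|z|^2 .\tag{5}$$
The symbol $\chi_i$ equals 1 for the indicated fields and 0 otherwise. The splittings are
$$\delta=-2DN(T)\,m_0^2,\qquad \Delta=N(T)\,(m_{0\tilde q}^2-m_{0\tilde l}^2).$$
The common term $m_*^2$ may have either sign. The parameter $s$ is free because the Higgs soft masses are free. For a lower mediation scale, $w$ vanishes above that scale and $N(T)$ is replaced by the value of $N$ there.

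Our only assumption on the hidden sector is that (4) and (5) hold with $w\ge0$. For Eq. (3) this is automatic, whatever the size or sign of $\gamma$. It also holds for some sectors with operator mixing.

*Lemma.* Replace $m_i^2$ in (3) by a vector $\mathbf k_i$ of operator coefficients, and $\gamma$ by a real symmetric matrix $\Gamma(t)$. Suppose one operator, represented by a fixed unit vector $\mathbf e$, both receives the gaugino source and breaks supersymmetry, so that $m_i^2=\mathbf e\cdot\mathbf k_i(0)$. Then $w\ge0$ if either of the following holds:

(a) the matrices $\Gamma(t)$ commute with one another, as at a fixed point;

(b) $\int_0^T(\Gamma_{\max}-\Gamma_{\min})\,dt<\pi$, where $\Gamma_{\max}$ and $\Gamma_{\min}$ are the extreme eigenvalues.

*Proof.* Let $\mathbf y'=-\Gamma\mathbf y$ with $\mathbf y(0)=\mathbf e$. Integrating $d(\mathbf y\cdot\mathbf k_i)/dt$ gives (4) and (5), with $N(t)=\mathbf e\cdot\mathbf y(t)$ in $w$. In case (a), $N=\mathbf e\cdot\exp(-\int_0^t\Gamma)\,\mathbf e>0$. In case (b), the unit vector $\hat{\mathbf y}$ turns at the rate $|(\Gamma-\hat{\mathbf y}\cdot\Gamma\hat{\mathbf y})\hat{\mathbf y}|$. This is a standard deviation of the eigenvalues, so it is at most $(\Gamma_{\max}-\Gamma_{\min})/2$. The angle between $\mathbf y$ and $\mathbf e$ therefore stays below $\pi/2$, and $N>0$. ∎

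**Strategy for the analysis:** From the five running masses we form
$$\begin{aligned}\hat K_1&=\tfrac12\,(3m_Q^2+4m_u^2-7m_d^2-3m_L^2+3m_e^2),\\ \hat K_2&=\tfrac16\,(9m_Q^2-9m_d^2-m_L^2+m_e^2),\\ \hat K_3&=\tfrac14\,(3m_Q^2+2m_u^2-2m_d^2-3m_L^2).\end{aligned}$$
Substituting (4) gives $J=\frac{10}3s$ and
$$\hat K_1=K_1-5\delta,\qquad \hat K_2=K_2-\tfrac53\delta,\qquad \hat K_3=K_3-\tfrac54\delta+\tfrac34\Delta .\tag{6}$$
If the $K_a$ were free, they could absorb any $\delta$ and $\Delta$. This is why no linear sum rule detects these splittings. One combination is independent of both:
$$W\equiv3\hat K_2-\hat K_1=3m_Q^2-2m_u^2-m_d^2+m_L^2-m_e^2=3K_2-K_1 .\tag{7}$$

As in [1], we work in a space of ratios, here
$$p=\frac{K_1}{\rho_1K_2},\qquad q=\frac{K_3}{\rho_3K_2}.$$
We also define
$$\phi(p)=\left(\frac{7}{12-5p^{-1/3}}\right)^3,\qquad p_0=(1+7v_0)^{-3},\qquad q_0=(1-5v_0)^{-3},\qquad\lambda=\frac{q_0-1}{1-p_0}.$$
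For $v_0=1/8$ these are $p_0=(8/15)^3$, $q_0=(8/3)^3$ and $\lambda=60625/2863\simeq21.175$.

**Results:** We first find the allowed region, and then apply it to each scheme.

*Result 1 (the allowed region).* For every $n(t)$ and every $w\ge0$, the point $(p,q)$ lies in
$$\mathcal R=\{\,p_0\le p\le1,\quad \phi(p)\le q\le1+\lambda(1-p)\,\}.\tag{8}$$
In terms of $k_a=K_a/|r_a|^2$, the lower bound on $q$ reads
$$\boxed{\;5\,k_1^{-1/3}+7\,k_3^{-1/3}\le12\,k_2^{-1/3}\;}\tag{9}$$
Conversely, fix $n(t)$ and the gaugino masses at $Q_0$. Then every interior point of $\mathcal R$, with every value of $K_2>0$, is produced by some smooth $\gamma(t)$ in (3).

*Proof.* Put $p(t)=(\alpha_1/\alpha_2)^3=(1+7v)^{-3}$, which rises strictly from $p_0$ to 1. By (2), $(\alpha_3/\alpha_2)^3=\phi(p(t))$. With the probability density $f=w\alpha_2^3/\int w\alpha_2^3\,dt$, Eq. (5) becomes
$$p=\int p(t)\,f\,dt,\qquad q=\int\phi(p(t))\,f\,dt .\tag{10}$$
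Differentiating $5p^{-1/3}+7\phi^{-1/3}=12$ gives $\phi'=-\frac57(\phi/p)^{4/3}$. Since $\phi/p$ decreases strictly, $\phi'$ increases strictly, so $\phi$ is strictly convex. Jensen's inequality gives $q\ge\phi(p)$. The graph of $\phi$ lies below the chord from $(p_0,q_0)$ to $(1,1)$, which gives the upper bound. Thus $\mathcal R$ is the convex hull of this graph.

For the converse, take $z$ constant, so that the gaugino masses fix $w(0)$. Consider the vectors $(k_1,k_2,k_3)$ obtained from smooth positive weights with this value of $w(0)$. They form a convex set. Narrow bumps on a small background approximate any finite positive combination of the vectors $(\alpha_1^3,\alpha_2^3,\alpha_3^3)(t)$. The closure of the set is therefore the full cone over $\mathcal R$. A convex set in $\mathbb R^3$ contains the interior of its closure, so each interior point is attained by some $w$. Setting $\gamma=-w'/w$ completes the proof. ∎

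Positivity cannot be dropped. The three functions $\alpha_a^3$ are linearly independent, so weights of unrestricted sign give arbitrary $K_a$. For such hidden sectors the conclusion of [7] stands.

The region shrinks as $v_0$ decreases, so every exclusion below also holds for $v_0<1/8$. For universal gauginos the region also covers ordinary gauge-mediated contributions, which add a positive multiple of $\alpha_a^2$ to $k_a$. Indeed $\alpha_a^2=2\int_0^\infty(x_a+y)^{-3}dy$, and the shift $x_a\to x_a+y$ preserves the form of (2) while lowering $v$.

We turn to the gaugino patterns. If all three gaugino masses are measured, the ratios $M_a/\alpha_a$ give the pattern directly [7,14]. The next result uses no gaugino mass.

*Result 2 (gaugino patterns from sfermions).* Let $\delta=\Delta=0$, with the third family arbitrary. Each pattern confines the measured point $(\hat K_1/\hat K_2,\hat K_3/\hat K_2)$ to the region $\{(\rho_1p,\rho_3q):(p,q)\in\mathcal R\}$. For two patterns $\rho$ and $\rho'$, put $A=\rho_1'/\rho_1$ and $B=\rho_3'/\rho_3$. Their regions are disjoint if and only if, possibly after exchanging the patterns,
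$$B\,\phi(p)>1+\lambda(1-Ap)\quad\text{whenever }p\text{ and }Ap\text{ lie in }[p_0,1].\tag{11}$$
A sufficient condition is
$$h\equiv(125\,\lambda A)^{1/4}+(343\,B)^{1/4}>[1728\,(\lambda+1)]^{1/4}.\tag{12}$$
For $v_0=1/8$, thirteen of the fifteen pairs in Table 1 are disjoint. The exceptions are (**1**, **75**) and (**24**, **54**(i)). In particular **1**, **24** and **54**(ii) are pairwise disjoint.

*Proof.* The first statement follows from (6) and Result 1. At a fixed abscissa each region is a closed interval whose ends vary continuously, and the common range of abscissae is connected. So the regions are disjoint exactly when one lies strictly above the other throughout that range. This is (11).

A common point requires both $(p,q)\in\mathcal R$ and $(Ap,Bq)\in\mathcal R$. Hölder's inequality and (8) then give
$$h\le(\lambda Ap+Bq)^{1/4}\,(5p^{-1/3}+7q^{-1/3})^{3/4}\le(\lambda+1)^{1/4}\,12^{3/4},$$
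so (12) excludes a common point.

Eight pairs have disjoint ranges of $K_1/K_2$ in Table 1. They are the five containing **200**, together with (**1**, **24**), (**24**, **75**) and (**75**, **54**(i)). Five more satisfy (12), whose right side is 13.99, as Table 2 shows. Finally, substitution in (8) shows that $(0.99,\,1.1)$ is interior to the regions of both **1** and **75**, and that $(1/15,\,2)$ is interior to those of both **24** and **54**(i). ∎

*Table 2: Pairs separated by Eq. (12).*

| $\rho'$ | $\rho$ | $A$ | $B$ | $h$ |
|---|---|---|---|---|
| **1** | **54**(ii) | 9/4 | 9/4 | 14.06 |
| **54**(ii) | **54**(i) | 196/81 | 196/81 | 14.31 |
| **75** | **54**(ii) | 25/4 | 1/4 | 14.38 |
| **54**(ii) | **24** | 4 | 1 | 14.45 |
| **1** | **54**(i) | 49/9 | 49/9 | 17.53 |

The separation of the **24** from the singlet has a simple origin. The **24** requires $K_1/K_2\le1/9$, while the singlet requires $K_1/K_2\ge p_0$. These are incompatible whenever $\alpha_2/\alpha_1<9^{1/3}\simeq2.08$ at $Q_0$, and the measured ratio is about 1.9. The two remaining overlaps involve **75** and **54**(i), which event ratios distinguished well in [1].

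*Result 3 (scalar splittings).* Fix a gaugino pattern with $3\notin[\rho_1p_0,\rho_1]$, which holds for every row of Table 1. A spectrum is compatible with it only if $(3-\rho_1)W>0$. In that case $(\delta,\Delta)$ lies in the compact image of $\mathcal R$ under
$$K_2=\frac{W}{3-\rho_1p},\qquad\delta=\frac{\rho_1pK_2-\hat K_1}{5},\qquad\Delta=\frac43\,(\hat K_3-\rho_3qK_2)+\frac53\,\delta .\tag{13}$$
The image of every interior point of $\mathcal R$ occurs. In particular, with $\kappa(p)=\rho_1p/(3-\rho_1p)$, the optimal window for $\delta$ is
$$\boxed{\;5\delta+\hat K_1\ \text{ lies between }\ \kappa(p_0)\,W\ \text{ and }\ \kappa(1)\,W\;}\tag{14}$$

*Proof.* By (7), $W=(3-\rho_1p)K_2$ with $K_2>0$, and $3-\rho_1p$ has a fixed sign on $[p_0,1]$. This gives the sign condition, and (6) gives (13). Equation (14) follows because $\kappa$ is monotonic there.

Conversely, take an interior point and define $K_2$, $\delta$ and $\Delta$ by (13). Result 1 supplies a $\gamma(t)$ producing the required $K_a$, so the model reproduces all three $\hat K_a$. By (6), the map from the five masses to the $\hat K_a$ has rank three, and its kernel is spanned by the constant vector and $Y_i$. A choice of $m_*^2$ and $s$ then reproduces all five masses. ∎

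To see how much resolution remains, suppose nature has an MSSM desert, $\gamma=0$ and a universal gaugino mass $M_{1/2}$. Then $K_a=(2/b_a)[M_a^2(T)-M_a^2(0)]$. For $v_0=1/8$ one has $M_a(0)/M_{1/2}=(\frac9{20},\frac{27}{32},\frac94)$, and hence
$$(K_1,K_2,K_3)=\left(\tfrac{29}{120},\ \tfrac{295}{512},\ \tfrac{65}{24}\right)M_{1/2}^2 .\tag{15}$$
We ask when a model with universal sfermions and gauginos, but any $w\ge0$ and any $n(t)$, could imitate a true splitting. This requires $\hat K_a$ to lie in the cone over $\mathcal R$. By convexity, the splittings that can be imitated form an interval containing zero. Below, $M_3$ denotes $M_3(0)$.

(i) **Squark-slepton non-universality:** The splitting changes only $\hat K_3$. Equation (15) gives $p=0.4194$ and $q=4.701$, while (8) allows $2.277\le q\le13.29$ at this $p$. Imitation therefore requires
$$-0.37\,M_3^2<\Delta<1.31\,M_3^2 .$$

There is also a test that needs only three masses. For mSUGRA boundary conditions, where $s=\delta=\Delta=0$, and for any $w\geq0$ and $n(t)$,
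$$\frac83\le\frac{m_d^2-m_e^2}{m_L^2-m_e^2}=\frac{80q-32p}{45-27p}<37 .\tag{16}$$
The lower bound is equivalent to $2q+p\ge3$, which follows from the tangent inequality $\phi(p)\ge1+\frac57(1-p)$. For the upper bound, the ratio increases with $q$, so its maximum lies on the chord. There it is a linear-fractional function with positive denominator, and its end values are $8/3$ and $36.97$.

(ii) **Non-universality in the third family:** This scheme enters the first family only through $s$, so it leaves Results 1–3 unchanged. It is measured separately by the known combination [5,7]
$$2(m_{L_3}^2-m_L^2)-(m_{e_3}^2-m_e^2)=N(T)\left[(m_0^{(3)})^2-(m_0^{(1,2)})^2\right].$$
The gauge, hypercharge and tau Yukawa terms cancel in it, as do family-independent $\delta$ and $\Delta$. This assumes that there is no large neutrino Yukawa coupling.

(iii) **Non-universality due to $SO(10)$ $D$-terms:** The window (14) involves neither $\Delta$ nor the gluino contribution $K_3$. Its width is $|\kappa(1)-\kappa(p_0)|\,|W|/5$, as listed in Table 1. For the spectrum (15) the width is $0.026\,M_3^2$.

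If the imitating model must also have $\Delta=0$, it requires
$$-0.071\,M_{1/2}^2<\delta<0.021\,M_{1/2}^2 .$$
To check this, insert (15) in (6). At $\delta=0.021\,M_{1/2}^2$ one finds $5p^{-1/3}+7q^{-1/3}=12.016$, which violates (9). At $\delta=-0.071\,M_{1/2}^2$ one finds $q=4.03$, above the chord value 3.98.

The values $D=0.5$ and $D=-1.25$ considered in [1] are therefore separated from every universal model in our class when $m_0\ge0.12\,M_3$ and $m_0\ge0.041\,M_3$, respectively. These conditions involve only $m_0/M_3$, and not the gluino mass itself.

Approaching the boundary of $\mathcal R$ requires large $|\gamma|$. If $\gamma$ is known to be bounded, the allowed region is smaller, and it too can be found exactly.

*Result 4 (bounded anomalous dimension).* Fix $n(t)$, take $z$ constant, and suppose $\gamma_-(t)\le\gamma(t)\le\gamma_+(t)$ for given bounded functions. For example, both may vanish below the hidden-sector scale. Let $\gamma^\vee_\tau$ equal $\gamma_+$ for $t<\tau$ and $\gamma_-$ for $t>\tau$, and let $\gamma^\wedge_\tau$ be the opposite choice. As $\tau$ runs over $[0,T]$, Eq. (10) maps these two families to two curves. The attainable points $(p,q)$ are exactly those on or between the curves, with $\gamma^\vee$ giving the upper one.

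*Proof.* We use the sign-change argument of [10]. If $\gamma\le\tilde\gamma$, the ratio $f/\tilde f$ of the densities in (10) is non-decreasing. Since $p(t)$ increases, $p[\gamma]\ge p[\tilde\gamma]$. Every admissible $\gamma$ thus has $p[\gamma_+]\le p[\gamma]\le p[\gamma_-]$. By continuity in $\tau$, each family contains a member with the same $p$ as $\gamma$.

For that member of the first family, $\ln(f/f^\vee)$ has derivative $\gamma^\vee_\tau-\gamma$. This is non-negative before $\tau$ and non-positive after it. Both densities are normalized, so the set where $f\ge f^\vee$ is a non-empty interval $[t_1,t_2]$.

Let $\ell$ be the linear function that agrees with $\phi$ at $p(t_1)$ and $p(t_2)$, or the tangent if these coincide. By convexity, $\phi-\ell$ is non-positive on this interval and non-negative outside it. The two densities have the same normalization and the same $p$, so
$$q-q^\vee=\int(\phi-\ell)(p(t))\,(f-f^\vee)\,dt\le0 .$$
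Reversing the signs gives $q\ge q^\wedge$.

Finally, the conditions $-\gamma_+w\le w'\le-\gamma_-w$ are linear in $w$. Mixtures of $f^\vee$ and $f^\wedge$ are therefore admissible, and they give every intermediate $q$. ∎

For $\gamma_\pm=0$ this region is the single point used in conventional analyses. In general, a measured point outside it rules out all anomalous dimensions within the assumed bounds.

**Conclusions:** The non-universal schemes of [1] remain identifiable, to the extent made precise above, under unknown intermediate matter and any hidden-sector running of positive weight. Previously only linear sum rules were available without a model of the hidden sector. The region (8) is the complete constraint within this class. For universal scalars it separates the gaugino patterns that were hardest to distinguish in [1], and for a given pattern it gives the optimal bounds (13) and (14) on the scalar splittings. Optimality refers to arbitrary functions $\gamma(t)$. We do not claim that each is realized by a specific field theory.

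The tests need measured masses, which is more information than event counts, and we have made no collider simulation. Like the sum rules of [7,8], they are one-loop statements with exact gauge unification. Suppose measurement errors and neglected corrections shift each $m_i^2$ by at most $\epsilon$. Then $\hat K_1$ moves by at most $10\epsilon$ and $W$ by at most $8\epsilon$, so for universal gauginos each end of the window for $\delta$ moves by at most $2.8\epsilon$. Because $\hat K_1$ is a small difference of large masses, two-loop and threshold corrections may close the narrow gaps in Result 2, and they must be included before that test is applied to data. Equation (16), and the detection of $D$-terms with $|\delta|$ well above the window, are less demanding.

**References**

1. S. Bhattacharya, arXiv:0809.2451.
2. S. Bhattacharya, A. Datta and B. Mukhopadhyaya, JHEP **0710**, 080 (2007); Phys. Rev. D **78**, 035011 (2008).
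3. B. Altunkaynak et al., arXiv:0901.1145; J. S. Gainer, K. T. Matchev and M. Park, arXiv:1504.03689.
4. S. P. Martin and P. Ramond, hep-ph/9306314; Y. Kawamura, H. Murayama and M. Yamaguchi, hep-ph/9406245; H.-C. Cheng and L. J. Hall, hep-ph/9411276; B. Ananthanarayan and P. N. Pandita, arXiv:0706.2560; D. J. Miller, A. P. Morais and P. N. Pandita, arXiv:1208.5906.
5. M. Carena, P. Draper, N. R. Shah and C. E. M. Wagner, arXiv:1006.4363; J. Hetzel and W. Beenakker, arXiv:1204.4336; W. Beenakker et al., arXiv:1507.03470.
6. G. L. Kane, P. Kumar, D. E. Morrissey and M. Toharia, hep-ph/0612287; C. Biggio, L. Calibbi, A. Masiero and S. K. Vempati, arXiv:1205.6817.
7. A. G. Cohen, T. S. Roy and M. Schmaltz, hep-ph/0612100.
8. Y. Kawamura, T. Kinami and T. Miura, arXiv:0810.3965.
9. B. A. Campbell, J. Ellis and D. W. Maybury, arXiv:0810.4877.
10. S. Karlin and A. Novikoff, Pacific J. Math. **13**, 1251 (1963); S. Karlin and W. J. Studden, *Tchebycheff Systems*, Interscience (1966).
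11. J. Ellis, K. Enqvist, D. V. Nanopoulos and K. Tamvakis, Phys. Lett. B **155**, 381 (1985); G. Anderson et al., hep-ph/9609457.
12. S. P. Martin, arXiv:0903.3568.
13. C. Kolda and S. P. Martin, Phys. Rev. D **53**, 3871 (1996).
14. K. Choi and H. P. Nilles, hep-ph/0702146.
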